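\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}

\title{Pl\"ucker friezes via alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of the theorem of Baur, Faber, Gratz, Serhiyenko and Todorov that the special Pl\"ucker frieze of type $(k,n)$ is a tame $\SL_k$-frieze. The determinant of a diamond is an alternating form on $k$-space, and a triangular diamond at the border of the frieze determines this form. The same argument gives their formula for smaller minors. As an application, we obtain their bijection between integral $\SL_3$-friezes and mesh friezes without treating the three finite types separately.
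\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give an elementary proof that the almost consecutive Pl\"ucker coordinates of a Grassmannian form a tame $\SL_k$-frieze.

An $\SL_k$-frieze is an infinite strip of numbers, bordered by rows of $1$s and $0$s, whose $k\times k$-diamonds have determinant $1$. It is tame if its $(k+1)\times(k+1)$-diamonds have determinant $0$, see Definition~\ref{def:frieze}. The case $k=2$ goes back to Coxeter \cite{Cox71} and Conway--Coxeter \cite{CC73}. Larger determinants were considered by Cordes--Roselle \cite{CR72}, and tameness by Bergeron--Reutenauer \cite{BR10}.

Baur, Faber, Gratz, Serhiyenko and Todorov \cite{BFGST21} introduced the \emph{Pl\"ucker frieze}, an array with entries in the homogeneous coordinate ring $\cA(k,n)$ of the Grassmannian. Their main theorem \cite[Theorem~3.1]{BFGST21} says that it becomes a tame $\SL_k$-frieze once the consecutive Pl\"ucker coordinates are set to $1$. They deduce this from a formula for minors of all sizes up to $k$. That formula is proved in an appendix by induction, Laplace expansion and Pl\"ucker relations, with a case analysis to control the signs. Both results were later used by Peterson and Serhiyenko \cite{PS25} to classify tame $\SL_k$-tilings.

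Over a field, two other approaches are available. Morier-Genoud, Ovsienko, Schwartz and Tabachnikov \cite{MOST14} pass between friezes and points of the Grassmannian through linear difference equations, see also \cite{Sur25}. The shortest approach we know, and the closest to ours, is that of Docampo and Muller \cite{DM22}. For a matrix $A$ with consecutive minors $1$, they obtain the frieze from the product $\tau(A)^{\top}A$, where $\tau$ is the twist of Marsh--Scott \cite{MaS16} and Muller--Speyer \cite{MuS17}. The diamond rule then rests on the theorem that $\tau(A)$ again has consecutive minors $1$. To get from such pointwise statements to the theorem of \cite{BFGST21}, one also needs to know that the specialized coordinate ring is reduced.

We show that two observations suffice (cf.\ Theorem~\ref{thm:frieze}). With the usual sign convention, the entries along a diagonal of the frieze are the values of one linear form on the columns of a generic matrix. The determinant of a diamond is therefore an alternating function of these columns, so it vanishes in size $k+1$, and in size $k$ it can be read off from a triangular diamond at the border. The proof uses no Pl\"ucker relation, no recurrence, no twist and no property of the specialized ring. The observations themselves have precedents, which we record in Remark~\ref{rem:credit}.

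Next, we apply the same argument to the formula for smaller minors (cf.\ Proposition~\ref{prop:minors}). Finally, we use it to compare $\SL_3$-friezes with the cluster structure on $\cA(3,n)$ for every $n\geq 6$ (cf.\ Theorem~\ref{thm:cluster}). For $n=6,7,8$ this recovers the bijection with mesh friezes from \cite[Section~4.4]{BFGST21}. Only this last part relies on results from the literature. We do not address the enumeration of friezes in \cite{BFGST21}.

\section{Background and notation}

Throughout, $k\geq 2$ and $n\geq k+2$ are fixed integers.

\subsection{$\SL_k$-friezes}

We consider arrays $F=(d_{r,j})$ over a commutative ring, indexed by the \emph{positions}
\[
(r,j)\in\ZZ^2\quad\text{with}\quad r\leq j\leq r+n+k-2 .
\]
In the usual picture, the entries with a given value of $j-r$ form a horizontal row, and those with a given value of $r$ form the \emph{$r$th diagonal}. The \emph{$t\times t$-diamond at $(r,m)$} is the matrix
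\[
D^t_{r,m}=(d_{r+a,\,m+b})_{0\leq a,b<t}.
\]
It is defined when all its entries exist, that is, when $r+t-1\leq m\leq r+n+k-1-t$.

\begin{definition}\label{def:frieze}
The array $F$ is an \emph{$\SL_k$-frieze} of width $n-k-1$ if it satisfies (F1) and (F2) below. It is \emph{tame} if it also satisfies (F3).
\begin{itemize}
\item[(F1)] $d_{r,r+k-1}=d_{r,r+n-1}=1$, and $d_{r,j}=0$ if $j<r+k-1$ or $j>r+n-1$.
\item[(F2)] Every $k\times k$-diamond has determinant $1$.
\item[(F3)] Every $(k+1)\times(k+1)$-diamond has determinant $0$.
\end{itemize}
The entries not prescribed by (F1) are called \emph{non-trivial}. A frieze is \emph{integral} if its non-trivial entries are positive integers.
\end{definition}

\subsection{Pl\"ucker coordinates and Pl\"ucker friezes}

Let $X=(x_{ij})$ be a $k\times n$ matrix of indeterminates, and let $S=\CC[x_{ij}]$. Given integers $i_1,\dots,i_k$, reduce them modulo $n$ into $[1,n]=\{1,\dots,n\}$ and sort them increasingly. The minor of $X$ on the resulting columns is the \emph{Pl\"ucker coordinate} $p_{o(i_1,\dots,i_k)}$. It is $0$ if two of the indices are congruent. The ring $\cA(k,n)$ is the $\CC$-subalgebra of $S$ generated by these minors. We write
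\[
c_r=p_{o(r,\dots,r+k-1)}
\]
for the \emph{consecutive} Pl\"ucker coordinates, and we let
\[
s\colon\cA(k,n)\longrightarrow s\cA(k,n):=\cA(k,n)/(c_1-1,\dots,c_n-1)
\]
be the quotient map.

\begin{definition}[\cite{BFGST21}]
The \emph{Pl\"ucker frieze} $\cP_{(k,n)}$ is the array with entries
\[
\pi_{r,j}=p_{o(r,\dots,r+k-2,\,j)} .
\]
Applying $s$ to each entry gives the \emph{special Pl\"ucker frieze} $s\cP_{(k,n)}$.
\end{definition}

\begin{ex}\label{ex:25}
The diagonals $r=1,\dots,4$ of $\cP_{(2,5)}$ are shown below as the rows of a matrix. In this form, diamonds are square blocks of adjacent entries.
\[
\begin{array}{c|ccccccccc}
r\backslash j&1&2&3&4&5&6&7&8&9\\ \hline
1&0&p_{12}&p_{13}&p_{14}&p_{15}&0&&&\\
2&&0&p_{23}&p_{24}&p_{25}&p_{12}&0&&\\
3&&&0&p_{34}&p_{35}&p_{13}&p_{23}&0&\\
4&&&&0&p_{45}&p_{14}&p_{24}&p_{34}&0
\end{array}
\]
\end{ex}

\begin{remark}
Our position $(r,j)$ is the position $(r,j-r+1)$ of \cite{BFGST21}. The set-up there also assumes $k\leq n/2$, takes friezes over integral domains, and notes that $s\cA(k,n)$ is a domain. None of this is needed below.
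\end{remark}

\section{Tame $\SL_k$-friezes from Pl\"ucker coordinates}

\subsection{The diamond rule and tameness}

Our goal in this section is the following result, which is \cite[Theorem~3.1]{BFGST21}.

\begin{thm}\label{thm:frieze}
For all $k\geq2$ and $n\geq k+2$, the special Pl\"ucker frieze $s\cP_{(k,n)}$ satisfies {\rm (F1)--(F3)}. It is thus a tame $\SL_k$-frieze of width $n-k-1$ over $s\cA(k,n)$.
\end{thm}

We first dispose of the signs caused by sorting the indices.

\begin{notation}
Let $v_1,\dots,v_n\in S^k$ be the columns of $X$. Define $v_j$ for all $j\in\ZZ$ by the rule $v_{j+n}=(-1)^{k-1}v_j$. For $r\in\ZZ$, let $f_r$ be the linear form on $S^k$ given by
\[
f_r(u)=\det(v_r,\dots,v_{r+k-2},u).
\]
\end{notation}

\begin{lem}\label{lem:signs}
If $i_1<\dots<i_k<i_1+n$, then $\det(v_{i_1},\dots,v_{i_k})=p_{o(i_1,\dots,i_k)}$. Consequently, $\pi_{r,j}=f_r(v_j)$ at every position $(r,j)$.
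\end{lem}

\begin{proof}
Replacing $(i_1,\dots,i_k)$ by $(i_2,\dots,i_k,i_1+n)$ changes neither side, since moving a column from first to last place and raising its index by $n$ each contribute $(-1)^{k-1}$. This move slides a window of $k$ successive elements along the set $\{i_1,\dots,i_k\}+n\ZZ$. We may therefore assume that the window lies in $[1,n]$, where the equality is the definition.

This proves $\pi_{r,j}=f_r(v_j)$ for $r+k-1\leq j\leq r+n-1$. At the other positions, $j$ is congruent to one of $r,\dots,r+k-2$, and both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frieze}]
Condition (F1) holds because $\pi_{r,r+k-1}=c_r$ and $\pi_{r,r+n-1}=c_{r-1}$, while the entries beyond these have a repeated index.

Fix $r$, and for $u_0,\dots,u_{t-1}\in S^k$ put
\[
\Delta_t(u_0,\dots,u_{t-1})=\det\big(f_{r+a}(u_b)\big)_{0\leq a,b<t}.
\]
This is an alternating multilinear form on $S^k$. By Lemma~\ref{lem:signs}, the diamond $D^t_{r,m}$ of $\cP_{(k,n)}$ has determinant $\Delta_t(v_m,\dots,v_{m+t-1})$.

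An alternating form in $k+1$ vectors of $S^k$ is zero. This gives (F3).

An alternating form in $k$ vectors of $S^k$ is a multiple of the determinant, say $\Delta_k=\lambda\cdot\det$ with $\lambda\in S$. Hence $\det D^k_{r,m}=\lambda c_m$, where $\lambda$ does not depend on $m$. For $m=r+k-1$ the diamond is upper triangular, with diagonal entries $c_r,\dots,c_{r+k-1}$. Cancelling $c_{r+k-1}$ in the polynomial ring $S$, we find
\begin{equation}\label{eq:key}
\Delta_k=c_r\cdots c_{r+k-2}\cdot\det .
\end{equation}
So $\det D^k_{r,m}=c_r\cdots c_{r+k-2}\,c_m$. This is an identity in $\cA(k,n)$, and applying $s$ gives (F2).
\end{proof}

\begin{ex}
In Example~\ref{ex:25}, take $r=3$. The triangular diamond $D^2_{3,4}$ has determinant $p_{34}p_{45}$, so $\lambda=p_{34}$. The next diamond is
\[
D^2_{3,5}=\begin{pmatrix}p_{35}&p_{13}\\ p_{45}&p_{14}\end{pmatrix}
=\begin{pmatrix}f_3(v_5)&f_3(v_6)\\ f_4(v_5)&f_4(v_6)\end{pmatrix},\qquad v_6=-v_1,
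\]
and its determinant is $\lambda\det(v_5,v_6)=p_{34}p_{15}$.
\end{ex}

\begin{remark}\label{rem:credit}
The sign rule for $v_{j+n}$ is standard, see \cite{MOST14,PS25}. The forms $f_r$ are, up to sign and indexing, the generalized cross products from which the twist is built in \cite{MaS16}. Viewing the frieze as a pairing of such forms with the columns is the idea of \cite{DM22}, and a triangular matrix of pairings is used to compute minors of the twist in \cite{MuS17}. The simplification here is that this triangular matrix is already a diamond of the frieze. One can therefore argue directly with the generic matrix, without constructing the twist or comparing it with the Pl\"ucker frieze.
\end{remark}

\subsection{Smaller minors}

The next formula is \cite[Proposition~3.5]{BFGST21}. The conditions (c1) and (c2) imposed there say exactly that the column indices have representatives modulo $n$ as in the statement below. Related identities are derived from Turnbull's identity in \cite[Section~3]{MaS16}.

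\begin{prop}\label{prop:minors}
Let $1\leq t\leq k$ and $r+k-1\leq m_1<\dots<m_t\leq r+n+k-2$. Then
\[
\det\big(\pi_{r+a-1,\,m_b}\big)_{1\leq a,b\leq t}
=c_r\cdots c_{r+t-2}\cdot p_{o(r+t-1,\dots,r+k-2,\,m_1,\dots,m_t)} .
\]
\end{prop}

\begin{proof}
Let $K$ be the fraction field of $S$. We claim that for all $u_0,\dots,u_{t-1}\in K^k$,
\[
\Delta_t(u_0,\dots,u_{t-1})=c_r\cdots c_{r+t-2}\cdot\det(v_{r+t-1},\dots,v_{r+k-2},u_0,\dots,u_{t-1}).
\]
Let $U$ be the span of the $k-t$ vectors $v_{r+t-1},\dots,v_{r+k-2}$. The forms $f_r,\dots,f_{r+t-1}$ vanish on $U$, so both sides are alternating $t$-linear forms on $K^k/U$. Since $c_{r+t-1}\neq0$, this space has the basis $v_{r+k-1},\dots,v_{r+k+t-2}$, and it suffices to compare the two sides on that basis. There both equal $c_r\cdots c_{r+t-1}$, the left side by triangularity. This proves the claim.

Now substitute $v_{m_1},\dots,v_{m_t}$ for $u_0,\dots,u_{t-1}$. If $m_t<r+t-1+n$, Lemma~\ref{lem:signs} identifies the determinant on the right with the stated Pl\"ucker coordinate. Otherwise $m_t$ is congruent to one of $r+t-1,\dots,r+k-2$, and both are zero.
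\end{proof}

\section{Connection with mesh friezes}

In this section, we use Theorem~\ref{thm:frieze} and equation~\eqref{eq:key} to describe the integral tame $\SL_3$-friezes.

\subsection{Matrices from friezes}

To an array $F=(d_{r,j})$ we attach the $k\times n$ matrix
\[
M_F=(d_{a-k+1,\,j})_{1\leq a\leq k,\ 1\leq j\leq n}.
\]
The following converse to Theorem~\ref{thm:frieze} is known, see \cite[Proposition~3.2.1]{MOST14} and \cite[Remark~3.7]{BFGST21}. We include a proof in Appendix~\ref{app}.

\begin{prop}\label{prop:converse}
Let $F$ be a tame $\SL_k$-frieze of width $n-k-1$ over $\CC$. Then evaluation at $M_F$ sends every $c_r$ to $1$ and sends $\cP_{(k,n)}$ to $F$.
\end{prop}

\subsection{Cluster friezes}

From now on, $k=3$ and $n\geq6$. We use two standard facts.
\begin{itemize}
\item[(C1)] \cite{Sco06,OPS15} The ring $\cA(3,n)$ is a cluster algebra with frozen variables $c_1,\dots,c_n$, and every other non-zero Pl\"ucker coordinate is a cluster variable. One cluster is
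\[
\underline{x}=\{p_{1,2,m}\mid 4\leq m\leq n-1\}\cup\{p_{1,m,m+1}\mid 3\leq m\leq n-2\}.
\]
\item[(C2)] \cite{FZ02} Every cluster variable is a Laurent polynomial with integer coefficients in any given cluster and the frozen variables.
\end{itemize}
The elements of $\underline{x}$ are the non-trivial entries $\pi_{1,m}$ and $\pi_{m,n+1}$ of $\cP_{(3,n)}$. This cluster is also the one used in \cite{BFGST21}.

\begin{definition}
A \emph{cluster frieze} of type $(3,n)$ is a $\CC$-algebra homomorphism $\varphi\colon\cA(3,n)\to\CC$ which sends each $c_r$ to $1$ and each cluster variable to a positive integer.
\end{definition}

\begin{thm}\label{thm:cluster}
For every $n\geq6$, the map $\varphi\mapsto\varphi(\cP_{(3,n)})$ is a bijection from the cluster friezes of type $(3,n)$ to the integral tame $\SL_3$-friezes of width $n-4$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:frieze} and (C1), the array $F=\varphi(\cP_{(3,n)})$ is an integral tame frieze. By \eqref{eq:key} with $r=-1$, the minor of $M_F$ on columns $i_1<i_2<i_3$ equals $\varphi(p_{i_1,i_2,i_3})$. So $F$ determines $\varphi$.

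Conversely, let $F$ be an integral tame frieze, and let $\varphi$ be evaluation at the integer matrix $M_F$. By Proposition~\ref{prop:converse}, we have $\varphi(c_r)=1$ and $\varphi(\cP_{(3,n)})=F$. In particular, $\varphi$ is positive on $\underline{x}$. Exchange relations involve no subtraction, so $\varphi$ is positive on all cluster variables.

It remains to see that $\varphi(y)\in\ZZ$ for each cluster variable $y$. By (C2), there is a product $\mu$ of Pl\"ucker coordinates with $y\mu\in\ZZ[x_{ij}]$. The polynomial $\mu\in\ZZ[x_{ij}]$ has leading coefficient $\pm1$ in the lexicographic order, and $y\in S$ is a polynomial. Long division by $\mu$ therefore gives $y\in\ZZ[x_{ij}]$, and so $\varphi(y)\in\ZZ$.
\end{proof}

\subsection{Mesh friezes}

Let $n=6,7,8$, and let $\Phi=D_4,E_6,E_8$ respectively. Write $\cC(3,n)$ for the Grassmannian cluster category of \cite{JKS16}. A \emph{mesh frieze} \cite{BFGST21} assigns a positive integer $\cF(A)$ to each indecomposable object $A$ of $\cC(3,n)$. It takes the value $1$ on projective-injective objects and satisfies
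\begin{equation}\label{eq:mesh}
\cF(A)\cF(C)=1+\prod_i\cF(B_i)
\end{equation}
for each Auslander--Reiten sequence $0\to A\to\bigoplus_iB_i\to C\to0$ with the $B_i$ indecomposable. We need two further facts.
\begin{itemize}
\item[(C3)] \cite{Sco06,JKS16} The cluster algebra $\cA(3,n)$ has type $\Phi$. Removing the projective-injective vertices from the Auslander--Reiten quiver of $\cC(3,n)$ leaves the Auslander--Reiten quiver $\Gamma$ of the cluster category of type $\Phi$.
\item[(C4)] \cite{CC06,CK08} There is a bijection $A\mapsto y_A$ from the vertices of $\Gamma$ to the cluster variables of the coefficient-free cluster algebra of type $\Phi$. The $y_A$ satisfy the relations \eqref{eq:mesh}, and those on a slice $\Sigma$ of $\Gamma$ form a cluster.
\end{itemize}

\begin{cor}
For $n=6,7,8$, the mesh friezes for $\cC(3,n)$ are in bijection with the integral tame $\SL_3$-friezes of width $n-4$.
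\end{cor}

\begin{proof}
Write each $y_A$ as a Laurent polynomial in the cluster on $\Sigma$. Let $T$ be the set of tuples $z\in\ZZ_{>0}^{\Sigma}$ such that every $y_A(z)$ is a positive integer.

By (C3), mesh friezes are the functions from the vertices of $\Gamma$ to $\ZZ_{>0}$ satisfying \eqref{eq:mesh}. These relations determine $\cF$, mesh by mesh, from its values $z$ on $\Sigma$. Hence $\cF(A)=y_A(z)$ by (C4), and mesh friezes correspond bijectively to elements of $T$.

Setting the frozen variables to $1$ turns the exchange relations of $\cA(3,n)$ into those of the coefficient-free algebra, and so turns its cluster variables into the $y_A$. By (C2), each $z\in\ZZ_{>0}^{\Sigma}$, taken as values on the cluster corresponding to $\Sigma$, extends to a unique homomorphism $\cA(3,n)\to\CC$ with $c_r\mapsto1$. This homomorphism is a cluster frieze exactly when $z\in T$. Theorem~\ref{thm:cluster} completes the proof.
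\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:converse}}\label{app}

Here $k\geq 2$ is arbitrary again.

\begin{proof}
Write $M=M_F$. By (F1), row $a$ of $M$ has a $1$ in columns $a$ and $a+n-k$, and it vanishes outside the interval between them.

We first check that $c_r(M)=1$ for all $r$. Any $k$ adjacent columns of $M$ form a diamond of $F$, so their determinant is $1$. For $0<t<k$, the first $t$ and the last $k-t$ columns form a block diagonal matrix with two unitriangular blocks, and the determinant is again $1$. By Theorem~\ref{thm:frieze}, evaluating $\cP_{(k,n)}$ at $M$ thus gives a tame frieze $F'$.

Next we show that $M_{F'}=M$. Let $1\leq a\leq k$. After evaluation at $M$, the form $f_{a-k+1}$ is $1$ on column $a$ and vanishes on the $k-1$ columns cyclically preceding it. The same is true of the $a$th coordinate function on $\CC^k$, by the shape of row $a$. These $k$ columns are a basis, so the two forms coincide. By Lemma~\ref{lem:signs}, $M_{F'}$ and $M$ have the same row $a$.

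Together with (F1), this shows that $F$ and $F'$ agree on the $k$ diagonals $2-k,\dots,1$. It remains to note that $k$ successive diagonals determine a tame frieze. The non-trivial entries of diagonal $r+k$ are the bottom right corners of the diamonds $D^{k+1}_{r,m}$ with $r+k\leq m\leq r+n-2$. Each such corner has cofactor $1$ by (F2). So (F3) determines these entries, in increasing order of $m$, from the diagonals $r,\dots,r+k-1$. Using the top left corners in decreasing order of $m$, we likewise recover diagonal $r$ from the diagonals $r+1,\dots,r+k$. Hence $F=F'$.
\end{proof}

\end{document}
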